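\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}

\title{\bf Recurrence in all dimensions for random walks in weakly dependent random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that uniform ellipticity, isotropy and fast decay of dependence do not force a random walk in a random environment on $\Z^d$, $d\ge3$, to be transient. We first prove that every uniformly elliptic i.i.d.\ nearest neighbor environment can be made recurrent by changing an arbitrarily small fraction of its sites, in such a way that the result is polynomially mixing of any prescribed order below $d-1$. In particular, there are recurrent isotropic environments with this mixing rate that are uniformly close to the simple random walk. We then consider hopping models in which the rate of a jump depends only on its length and on i.i.d.\ marks at its two endpoints, and is bounded by a stretched exponential of the length. In every dimension we construct such a model that is recurrent and has polylogarithmic displacement. Its coding radius can be given a finite moment of any prescribed order below $d$.
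\end{abstract}

\section{Introduction}

A random walk in a uniformly elliptic i.i.d.\ environment on $\Z^d$ is expected to be transient when $d\ge3$. The question goes back to Kalikow \cite{Ka}. It remains open, although proofs of the directional zero--one law and of the ballisticity conjecture have recently appeared \cite{OA1,OA2}. Apart from walks that escape in some direction, transience is known for weak isotropic disorder, by the multiscale method of \cite{BK,SZ,BZ}, and for models with additional structure, such as those of \cite{BSZ,Sa}.

In balanced environments, where the walk is a martingale, transience has nothing to do with independence. Ergodicity and uniform ellipticity suffice, both for Lawler's invariance principle \cite{La} and for transience \cite{Ze}. Guo and Zeitouni \cite{GZ} replaced uniform ellipticity by a moment condition, and removed that condition in the i.i.d.\ case; see also \cite{BD}.

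Without balance some decorrelation is needed. Durrett \cite{Du} found recurrent walks with the logarithmic displacement of Sinai's walk \cite{Si} in all dimensions, using potentials whose increments grow like a power of the distance. The perturbative renormalization group suggests where such behavior should end: for $d>2$ it predicts ordinary diffusion once the correlations of the drift decay faster than $|x|^{-2}$, see \cite{BG}. Bramson and Durrett \cite{BrD} and Bramson \cite{Br} showed that a walk can be subdiffusive even with exponentially decaying correlations. But rare traps are enough to slow a walk down, whereas recurrence requires it to be brought back to a \emph{typical} point from arbitrarily large distances. We know of no earlier uniformly elliptic example in $d\ge 3$ that is recurrent and whose dependence decays faster than $|x|^{-2}$. The purpose of this paper is to construct such examples.

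Let $|\cdot|$ be the $l^1$-norm, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$, and $o$ the origin. An \emph{environment} is a stochastic matrix $\omega=\{\omega(x,y)\}$ indexed by $\Z^d$, chosen with law $P$. The Markov chain $\{X_n\}$ with this transition matrix, started at $x$, has law $P^x_\omega$. The environment is \emph{uniformly elliptic} if there is $\kappa>0$ such that $\omega(x,y)\ge\kappa$ whenever $|x-y|=1$. It is \emph{isotropic} if its law is invariant under the symmetries of $\Z^d$.

We say that $\omega$ is \emph{$p$-local} if it is a shift-equivariant function of an i.i.d.\ field of labels and, for every $r\ge1$, the row $\omega(o,\cdot)$ coincides with some function of the labels in $B(o,r)$ outside an event of probability $Cr^{-p}$. Such an environment is stationary and ergodic. If $F,F'$ are bounded by one and depend on the rows in finite sets $A,A'$ at distance $r$, then
\[
|\mathrm{cov}(F,F')|\le C(\#A+\#A')\,r^{-p}.
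\]
Thus $\omega$ is polynomially mixing of order $p$ in the sense of \cite{BZZ}, and the correlations of its drift are $O(|x|^{-p})$.

Our first result concerns nearest neighbor walks.

\begin{theorem}\label{nn}
Let $d\ge3$, $0<p<d-1$ and $0<\varepsilon<1/2$. Let $\omega^0$ be any uniformly elliptic i.i.d.\ nearest neighbor environment. There is a $p$-local, uniformly elliptic, nearest neighbor environment $\omega$, coupled with $\omega^0$, with the following properties.
\begin{enumerate}
\item[(i)] $P\{\omega(o,\cdot)\ne\omega^0(o,\cdot)\}\le\varepsilon$. At every site $x$ where the two differ, $|\omega(x,x+e)-\frac1{2d}|\le\varepsilon$ for all $|e|=1$. If $\omega^0$ is isotropic, so is $\omega$.
\item[(ii)] The walk in $\omega$ is recurrent, $P$-almost surely.
\item[(iii)] For some constant $C$, almost surely $\max_{k\le n}|X_k|\le(\log n)^C$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

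When $\omega^0$ is the simple random walk, we obtain a recurrent isotropic environment all of whose transition probabilities are within $\varepsilon$ of $1/2d$. For $d\ge4$ its mixing order can exceed $2$, and any given order is reached in high enough dimension. The constant in the mixing bound is not small, so there is no conflict with perturbation theory at a fixed dependence structure.

Our second result passes the exponent $2$ already in $d=3$. It concerns a model whose disorder is as simple as that of variable range hopping: independent marks on the sites, and a rate for each pair of sites.

\begin{theorem}\label{hop}
Let $d\ge1$, $0<\theta<1$, $0<\alpha<\theta(1-\theta)$ and $\varepsilon>0$. There are i.i.d.\ marks $\{\xi_x\}_{x\in\Z^d}$ in a countable set, and functions $f\ge0$ and $R$, such that the environment
\[
\omega(x,y)=\frac{c(x,y)}{\sum_{z\ne x}c(x,z)},\qquad
c(x,y)=1_{|x-y|=1}+f(\xi_x,\xi_y,|x-y|),\quad x\neq y,
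\]
has the following properties.
\begin{enumerate}
\item[(i)] $f(\xi,\xi',n)\le Ce^{-n^\alpha}$ for all $\xi,\xi',n$, and $f(\xi,\xi',n)=0$ for $n>R(\xi)$, where $ER(\xi_o)^p<\infty$ for all $0<p<\theta d$. With probability at least $1-\varepsilon$, the row $\omega(o,\cdot)$ is that of the simple random walk.
\item[(ii)] The walk in $\omega$ is recurrent, $P$-almost surely.
\item[(iii)] Almost surely, $\max_{k\le n}|X_k|\le(\log n)^{1/\alpha}$ for all large $n$.
\end{enumerate}
\end{theorem}

By (i), this environment is isotropic, uniformly elliptic and $p$-local for all $p<\theta d$. Moreover, an arbitrary change of the marks outside $B(o,r)$ changes $\omega(o,\cdot)$ by an amount that is stretched exponentially small in $r$. So recurrence with logarithmic slowdown occurs in every dimension, for environments that have bounded jumps and finite range of dependence up to stretched exponential errors.

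We do not settle Kalikow's question, since in neither theorem are the rows of $\omega$ independent. The theorems show that a positive answer would be unstable in a way that transience in balanced environments is not.

Both proofs rest on one mechanism. To capture a diffusing particle in a ball of radius $r$, absorbing sites need density about $r^{-2}$. Far fewer are needed if the environment already contains smaller traps, because the walk then has to visit their centers, and it is enough to connect those centers to the center of the large ball. We iterate this over a sequence of scales. The environment built at the earlier scales is not reversible and is strongly disordered, and we never determine how the walk moves in it. We use only that its path is independent of the positions of the next traps, and so cannot avoid them.

In Theorem \ref{nn} the connections are thick one-way tubes. Tubes were used to guide a uniformly elliptic walk by Bramson, Zeitouni and Zerner \cite{BZZ} in their counterexample to the zero--one law, and Heil \cite{He} gave a counterexample to that law with arbitrarily small drifts. Allowing a bounded number of bad regions at each scale, as we do below, is a standard device of multiscale analysis.

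Section \ref{SeEnv} defines the two environments. In Section \ref{SeMulti} we show, for both at once, that the traps of every scale are found by the walk and hold it. Theorem \ref{nn} is proved in Section \ref{SeNN} and Theorem \ref{hop} in Section \ref{SeHop}.

We write $\tau(x,r)$ for the first time at which the walk is outside $B(x,r)$, and $G(x,y)$ for the expected number of visits to $y$ from $x$. Recall that $G(y,y)\ge G(x,y)$. Positive constants $C,c$ may change from one occurrence to the next. They depend neither on the level $j$ nor on the initial scale $r_0$ introduced below, except that the constants in the definition of $p$-locality and in the statements of the two theorems may depend on $r_0$.

\section{The hierarchical environments}\label{SeEnv}

\subsection{Scales and centers}

Fix $\theta\in(0,1)$, and $\beta>0$, $\eta\in(0,1/2)$ such that
\begin{equation}\label{param}
\beta<1-\theta(1+\eta).
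\end{equation}
Fix $\varphi>0$ with $5^d\varphi\le1/2$ and $3^d\varphi\le\varepsilon/2$. For $j\ge0$ set
\[
r_{j+1}=r_j^{1/\theta},\qquad L_j=r_j^{1+\eta},\qquad \delta_j=\exp(-4r_j^\beta).
\]
The initial scale $r_0$ is chosen last, large enough for all the comparisons between scales made below. Note that $r_j/L_{j-1}=r_j^{1-\theta(1+\eta)}$ is much larger than $r_j^\beta$.

For $j\ge1$, let $\Xi_j$ contain each site with probability $\varphi r_j^{-d}$, independently over sites and levels. The \emph{centers} of level $j$ form a set $\Pi_j$, defined as follows.
\begin{itemize}
\item In the \emph{nearest neighbor model}, $\Pi_j$ consists of the points $y\in\Xi_j$ for which $\Xi_j\cap B(y,3r_j)=\{y\}$.
\item In the \emph{hopping model}, $\Pi_j=\Xi_j$.
\end{itemize}
In both models $\Pi_0=\Z^d$, and $\sigma_j\ge 0$ is the first time at which the walk is in $\Pi_j$.

Let $I_j(z)$ be the event that $B(z,4r_j)$ contains exactly one point $y$ of $\Xi_j$, and that $0<|y-z|\le r_j/25$. On this event $y\in\Pi_j$ in both models. Clearly
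\begin{equation}\label{iso}
P(I_j(z))\ge c .
\end{equation}

\subsection{Tubes}

A \emph{geodesic} is a nearest neighbor path whose length is the $l^1$-distance between its ends. To put an \emph{arrow} $e$, $|e|=1$, at $x$ means that from $x$ the walk steps to $x+e$ with probability $\varepsilon$, and otherwise makes a simple random walk step. Let $\kappa\le1/4d$ be an ellipticity constant for $\omega^0$. It is also one for sites with arrows.

Let $r$ be large, $t=\lceil(\log r)^2\rceil$, $M=\lceil 8d/\varepsilon\rceil$, and $\langle v\rangle=(M^2+\sum_iv_i^2)^{1/2}$. Let $S\subset B(y,r)$ be a nonempty union of geodesics ending at $y$. Define
\[
W(x)=\min_{z\in S}\big(|z-y|+8d\,\langle x-z\rangle\big),\qquad H(x)=W(x)-|x-y|.
\]
If $z=z(x)$ is a minimizer, then
\begin{equation}\label{H}
|x-z|\le H(x)\le|x-z|+8d\,(M+|x-z|).
\end{equation}
The \emph{tube} of $S$ is $\cT(S)=\{x:H(x)\le t\}$. It contains $S$ and $B(y,M)$, where $H\le16dM$, and by \eqref{H} it lies within distance $t$ of $S$. We assign an arrow to each $x\in\cT(S)\setminus B(y,M)$ as follows.
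\begin{itemize}
\item If $|x-z|\ge M$, the arrow moves toward $z$ in a coordinate in which $x-z$ has the largest absolute value.
\item If $|x-z|<M$, then $z\ne y$. The arrow is a vector $e$ with $z+e\in S$ and $|z+e-y|=|z-y|-1$.
\end{itemize}

\begin{lemma}\label{tube}
There is $c_0=c_0(d,\varepsilon,\kappa)\in(0,1/2)$ such that the following holds for all large $r$. Let $x\in\cT(S)$ and $D=\cT(S)\cap B(y,|x-y|+2t)$. Consider a nearest neighbor environment with ellipticity constant $\kappa$ that has the above arrows on $D\setminus B(y,M)$. With probability at least $c_0$, the walk from $x$ reaches $y$ within $r^2$ steps without leaving $D$.
\end{lemma}

\begin{proof}
The event depends only on the environment in $D$, so we may assume that all the arrows of the tube are present.

Put $v=x-z(x)$. An arrow of the first kind decreases $\langle v\rangle^2$ by at least $|v|/d$. Since $\langle v\rangle\le2|v|$ in this case, it decreases $\langle v\rangle$ by at least $1/4d$, hence $W$ by at least $2$ and $H$ by at least $1$. An arrow of the second kind decreases $W$ by at least $1$, as one sees by using $z+e$ in the minimum defining $W(x+e)$.

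The Hessian of $\langle\cdot\rangle$ is at most $1/M$, so a simple random walk step increases $W$ by at most $4d/M\le\varepsilon/2$ in the mean. The same holds for $H$, since the norm is convex. Therefore the mean increment of $W$ is at most $-\varepsilon/2$ at every site with an arrow. So is that of $H$ if $H>17dM$, because by \eqref{H} the arrow is then of the first kind. All increments are bounded by $9d$. For $\gamma=\varepsilon/(324d^2)$, an increment $\Delta$ with these properties satisfies
\[
Ee^{\gamma\Delta}\le1-\gamma\varepsilon/2+81d^2\gamma^2=1-\gamma\varepsilon/4 .
\]

Suppose first that $H(x)\le t-1$. Let $T$ be the first time at which the walk is in $B(y,M)$ or outside $\cT(S)$, and let $N=\lfloor r^2/2\rfloor$. The processes
\[
(1-\gamma\varepsilon/4)^{-(n\wedge T)}e^{\gamma W(X_{n\wedge T})}
\qquad\text{and}\qquad
e^{\gamma H(X_{n\wedge T})}-C(n\wedge T)
\]
are supermartingales. As $W\ge0$ and $W(x)\le r+2t$, we get
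\begin{align*}
P^x_\omega\{T>N\}&\le e^{\gamma(r+2t)}(1-\gamma\varepsilon/4)^N,\\
P^x_\omega\{\max\nolimits_{n\le T}W(X_n)>W(x)+t\}&\le e^{-\gamma t},\\
P^x_\omega\{T\le N,\ X_T\notin\cT(S)\}&\le e^{-\gamma}+CNe^{-\gamma t}.
\end{align*}
For large $r$, none of these three events occurs with probability at least $(1-e^{-\gamma})/2$. The walk then reaches $B(y,M)$ by time $N$ inside the tube, and on the way $|X_n-y|\le W(X_n)\le W(x)+t\le|x-y|+2t$. From there it follows a geodesic to $y$ with probability at least $\kappa^M$.

If $H(x)>t-1$, we first let the walk follow the arrow at $x$. This has probability at least $\varepsilon$, decreases $W$, and leads to a site with $H\le t-1$.
\end{proof}

\subsection{The nearest neighbor model}\label{SeNNdef}

Here $d\ge3$. We may assume $p\ge1$, and we choose $\theta<1$ so that
\begin{equation}\label{theta}
\theta d-1>p,\qquad\theta d>d-1 .
\end{equation}
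Let $j\ge1$ and $y\in\Pi_j$. We describe the tubes that belong to $y$, in coordinates in which $y$ is the origin. All of them are formed with $r=r_j$ and $t=t_j:=\lceil(\log r_j)^2\rceil$.

\smallskip
\emph{The inward tube.} Call $w\in\Pi_{j-1}$ a \emph{source} of $y$ if $r/5\le|w|\le3r/4$. Round each coordinate of $w$ toward zero to a multiple of $6t$, and call the result $w'$. Join $w$ to $w'$ by a geodesic, and $w'$ to the origin by $d$ axis-parallel segments, each of which sets one coordinate to zero. Together they form a geodesic. Let $U_y$ be the union of $\{y\}$ and these geodesics over all sources. The inward tube is $\cT(U_y)$.

\smallskip
\emph{The outward tubes.} Call $z\in\Pi_{j-1}$ a \emph{target} of $y$ if $|z|\le r/20$. Let $\hat z$ be a point of $(3t+6t\Z)^d$ nearest to $z$, and let $s_k=\pm1$ be the sign of $z_k$ (with $s_k=1$ if $z_k=0$). For $1\le k\le d$ let
\begin{equation}\label{seg}
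S_k(y,z)=\{x:\ x_m=\hat z_m\ (m<k),\quad 0\le s_kx_k\le r/10,\quad x_m=3t\ (m>k)\}.
\end{equation}
We view this segment as a geodesic that ends where $s_kx_k$ is largest. The outward tubes are the sets $\cT(S_k(y,z))$. Where several of them overlap, one with the smallest $k$ is used.

\smallskip
All these tubes lie in $B(y,r)$, and the outward ones lie in $B(y,r/6)$. The inward tube is disjoint from the outward ones. Indeed, inside $B(y,r/6)$ it lies within distance $t$ of axis-parallel segments whose constant coordinates are in $6t\Z$, while the constant coordinates in \eqref{seg} are in $3t+6t\Z$. Since $d\ge3$, any two axis-parallel segments have a constant coordinate in common. Tubes that belong to different centers of the same level are also disjoint.

All remaining choices are made by a fixed rule. To preserve isotropy, we apply the whole recipe in the coordinates $g_{y,j}^{-1}(x-y)$, where the $g_{y,j}$ are independent uniform symmetries of $\Z^d$ fixing $o$. These symmetries, the sets $\Xi_j$ and $\omega^0$ are independent, and together they form the i.i.d.\ labels.

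Define $\omega^j$ by putting the arrows of level $j$ on $\omega^{j-1}$, overwriting whatever was there. The row $\omega^j(x,\cdot)$ is determined by the labels of levels at most $j$ in $B(x,4r_j)$.

A given site carries an arrow of level $1$ with probability at most $3^d\varphi\le\varepsilon/2$. For $j\ge2$, a center has at most $C(r_j/r_{j-1})^d$ sources and targets, and each accounts for at most $Cr_jt_j^d$ arrows. By stationarity and \eqref{theta},
\begin{equation}\label{density}
P\{o\text{ carries an arrow of level }j\}\le C\,r_j^{1-\theta d}\,t_j^d\le r_j^{-p}.
\end{equation}
Hence $\omega^j(x,\cdot)$ is almost surely constant for large $j$, and we let $\omega$ be the limit. Comparing $\omega$ with $\omega^j$ for $4r_j\le r<4r_{j+1}$ shows that $\omega$ is $p$-local. Theorem \ref{nn}(i) follows from the construction and \eqref{density}.

\subsection{The hopping model}

Given $\theta$ and $\alpha<\theta(1-\theta)$, choose $\beta,\eta$ satisfying \eqref{param} and
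\begin{equation}\label{alpha}
(1+2\eta)\alpha\le\theta\beta .
\end{equation}
Put $a_1=1$ and, for $j\ge1$,
\[
a_{j+1}=\exp(-2r_j^\beta),\qquad b_j=\exp(-r_j^\beta).
\]
We work in continuous time. The jumps of level $0$ go to nearest neighbors, at rate $1$ each. For $j\ge1$ there are two kinds of jumps of level $j$, between distinct sites.
\begin{itemize}
\item \emph{Inward jumps} go from each $x\in\Pi_{j-1}$ to each $y\in\Pi_j\cap B(x,r_j)$, at rate $a_j$.
\item \emph{Outward jumps} go from each $y\in\Pi_j$ to each $x\in B(y,r_j/4)$, at rate $b_j$.
\end{itemize}
Let $c(x,y)$ be the total rate from $x$ to $y$. The walk in $\omega$ is the jump chain of this process.

With the marks $\xi_x=\{j\ge1:x\in\Xi_j\}$, which are finite sets, $c$ has the form stated in Theorem \ref{hop}. Jumps of level $j$ have length at most $r_j$, and $a_j=\exp(-2r_j^{\theta\beta})$ for $j\ge2$. This gives the bound on $f$. We can take $R(\xi)=r_{J+1}$ with $J=\max(\xi\cup\{0\})$, and then
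\[
ER(\xi_o)^p\le r_1^p+\sum_{j\ge1}\varphi\,r_{j+1}^{p-\theta d}<\infty\qquad\text{for }p<\theta d .
\]
A site has jumps of positive level only if it is within distance $r_1$ of $\Xi_1$ or lies in some $\Xi_j$. This has probability at most $\varepsilon$, which completes the proof of Theorem \ref{hop}(i).

We record two deterministic bounds. The total rate out of any site is at most $\Lambda:=(4r_1)^d$. For $j\ge1$, the total rate of jumps of levels greater than $j$ out of any site is at most
\begin{equation}\label{high}
\sum_{i>j}(a_i+b_i)(3r_i)^d\le\exp(-\tfrac32r_j^\beta).
\end{equation}

\section{A multiscale estimate}\label{SeMulti}

In this section we treat the two models together. Let $P_j^x$ be the quenched law of the walk from $x$ that uses only the levels up to $j$. This is the walk in $\omega^j$ in the nearest neighbor model, and the continuous time chain with the jumps of levels $0,\dots,j$ in the hopping model.

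\begin{definition}
In the nearest neighbor model, a site $x$ is \emph{$j$-good} if
\[
P^x_j\{\sigma_j<\tau(x,L_j)\}\ge c_0/2 .
\]
In the hopping model, $x$ is \emph{$j$-good} if
\[
P^x_j\{\text{the time spent in $\Pi_j$ before $\tau(x,L_j)$ is at least }2/a_{j+1}\}\ge3/4 .
\]
Otherwise $x$ is \emph{$j$-bad}.
\end{definition}

Whether $x$ is $j$-good is determined by the labels in $B(x,2L_j)$. Since $\Pi_0=\Z^d$ and $L_0$ is large, every site is $0$-good.

Let $K=\lceil2/\theta\rceil$. For $j\ge1$, let $\cE_j$ be the event that the $(j-1)$-bad sites of $B(o,2L_j)$ can be covered by $K$ balls of radius $4L_{j-1}$. On this event the traps of level $j$ are deep.

\begin{lemma}\label{cross}
On $\cE_j$, for every $y\in\Pi_j\cap B(o,L_j)$ and $x\in B(y,r_j/4)$,
\[
P^x_j\{\tau(y,r_j/2)<\sigma_j\}\le\delta_j .
\]
\end{lemma}

\begin{proof}
Write $r=r_j$ and $L=L_{j-1}$. We first claim that if $z$ is $(j-1)$-good and $r/4<|z-y|\le r/2$, then
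\begin{equation}\label{stage}
P^z_j\{\tau(y,|z-y|+2L)<\sigma_j\}\le1-c .
\end{equation}

In the nearest neighbor model, every point of $\Pi_{j-1}\cap B(z,L)$ is a source of $y$ and so lies in $\cT(U_y)$. Also, $\omega^j=\omega^{j-1}$ on $B(z,L)\setminus\cT(U_y)$. Hence the walk enters $\cT(U_y)$ before $\tau(z,L)$ with probability at least $c_0/2$. By Lemma \ref{tube}, it then has probability at least $c_0$ of reaching $y$ without leaving $B(y,|z-y|+L+2t_j)$. Since $2t_j\le L$, this gives \eqref{stage}.

In the hopping model, outward jumps of level $j$ start in $\Pi_j$ and inward ones end there. So before $\sigma_j$ the chain moves as under $P^z_{j-1}$. While it is in $\Pi_{j-1}\cap B(z,L)$, it also jumps to $y$ at rate $a_j$. Since $z$ is $(j-1)$-good,
\[
P_j^z\{\tau(z,L)<\sigma_j\}\le\tfrac14+e^{-2}<\tfrac12 ,
\]
and \eqref{stage} follows again.

Now let $u_i=r/4+3iL$ for $0\le i\le m:=\lfloor r/(12L)\rfloor$, so that $u_m\le r/2$. Before $\sigma_j$ all steps have length at most $L$. On the event in the lemma, the walk therefore leaves the balls $B(y,u_0),\dots,B(y,u_m)$ in turn before $\sigma_j$, and at time $\tau(y,u_i)$ it is in the shell $\{z:u_i<|z-y|\le u_i+L\}$. A ball of radius $4L$ meets at most four of these shells. Thus at least $m-4K$ of the shells with $i<m$ contain only $(j-1)$-good sites. By \eqref{stage} and the strong Markov property, the probability in question is at most $(1-c)^{m-4K}$. This is less than $\delta_j$ by \eqref{param}.
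\end{proof}

\begin{proposition}\label{multi}
For all $j\ge1$,
\[
P(\cE_j^c)\le r_j^{-4d/\theta}\qquad\text{and}\qquad P\{o\text{ is $j$-bad}\}\le r_j^{-4d/\theta}.
\]
\end{proposition}

\begin{proof}
The second bound holds for $j=0$. Assume that it holds for $j-1$, so that a site is $(j-1)$-bad with probability at most $r_j^{-4d}$. We estimate the probabilities of three events and then show that $o$ is $j$-good when all three occur.

\smallskip
\emph{Few bad regions.} If $\cE_j$ fails, there are $K+1$ sites in $B(o,2L_j)$ that are $(j-1)$-bad and pairwise more than $4L_{j-1}$ apart. Such sites are bad independently, and $\#B(o,2L_j)\le r_j^{2d}$. Hence
\begin{equation}\label{E1}
P(\cE_j^c)\le\big(r_j^{2d}\,r_j^{-4d}\big)^{K+1}\le r_j^{-2d}\,r_j^{-4d/\theta}.
\end{equation}

\emph{Small clusters.} Let $n=\lceil r_j^\eta/10\rceil$. Let $\cE_j'$ be the event that there is no sequence of $n$ distinct points of $\Xi_j$ that starts in $B(o,L_j)$ and has consecutive distances at most $2r_j$. Counting sequences gives
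\begin{equation}\label{E2}
1-P(\cE_j')\le r_j^{2d}\,(5^d\varphi)^{n-1}\le r_j^{2d}\,2^{1-n}.
\end{equation}

\emph{New centers cannot be avoided.} Let $A$ be the event that, before $\tau(o,L_j/4)$, the walk visits a site within distance $r_j/4$ of $\Pi_j$. Let $\cE_j''=\{P^o_{j-1}(A)\ge7/8\}$.

Condition on the labels of levels below $j$ and on a path sampled from $P^o_{j-1}$. This does not affect the law of $\Xi_j$. By ellipticity the path leaves $B(o,L_j/4)$, and its steps are shorter than $r_j$. So for each $1\le i\le r_j^\eta/50$ it visits, before leaving, a site $z_i$ with $10ir_j<|z_i|\le(10i+1)r_j$. The balls $B(z_i,4r_j)$ are disjoint, so the events $I_j(z_i)$ are independent, and each of them implies $A$. By \eqref{iso} and Markov's inequality,
\begin{equation}\label{E3}
1-P(\cE_j'')\le8\,E\big[P^o_{j-1}(A^c)\big]\le8\exp(-cr_j^\eta).
\end{equation}

The bounds \eqref{E1}--\eqref{E3} sum to less than $r_j^{-4d/\theta}$. From now on assume that $\cE_j$, $\cE_j'$ and $\cE_j''$ occur.

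\smallskip
\emph{The nearest neighbor model.} The walks in $\omega^j$ and $\omega^{j-1}$ agree until they meet a tube of level $j$. Hence, with $P^o_j$-probability at least $7/8$, the walk reaches before $\tau(o,L_j/4)$ a site of $\cT(U_y)\cup B(y,r_j/4)$ for some $y\in\Pi_j$. By Lemma \ref{tube} or Lemma \ref{cross}, it then hits $y$ without leaving $B(y,r_j)$ with probability at least $c_0$. As $B(y,r_j)\subset B(o,L_j)$, the origin is $j$-good.

\smallskip
\emph{The hopping model.} The chains of levels $j$ and $j-1$ agree before $\sigma_j$. Hence, with $P^o_j$-probability at least $7/8$, the chain comes within distance $r_j/4$ of some $y_0\in\Pi_j$ without leaving $B(o,L_j/4+r_j)$.

We say that an \emph{excursion} from $y_0$ starts at the first such time. Afterwards, an excursion from $y$ starts whenever the chain jumps from a point $y\in\Pi_j\cap B(o,L_j)$ to a site of $B(y,r_j/4)$. The only other jumps from $y$ are inward jumps of level $j$, which land in $\Pi_j\cap B(y,r_j)$. An excursion from $y$ ends when the chain is in $\Pi_j$, and it \emph{fails} if the chain leaves $B(y,r_j/2)$ before that. By Lemma \ref{cross}, each excursion fails with conditional probability at most $\delta_j$.

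Let $N=2/a_{j+1}$. The expected number of excursions that start before the time spent in $\Pi_j$ reaches $N$ is at most $1+\Lambda N$. So the probability that one of them fails is at most
\[
(1+\Lambda N)\,\delta_j=\big(1+2\Lambda e^{2r_j^\beta}\big)e^{-4r_j^\beta}\le1/8 .
\]
Suppose none fails. Then, until the time spent in $\Pi_j$ reaches $N$, the point $y_0$ and the successive centers visited form a sequence with steps of length at most $2r_j$, and the chain stays within distance $r_j/2$ of this sequence. By $\cE_j'$ the sequence stays within distance $L_j/5$ of $y_0$. Since $|y_0|\le L_j/4+2r_j$, the chain stays in $B(o,L_j)$. Thus the origin is $j$-good.
\end{proof}

\section{Descent to the origin and proof of Theorem \ref{nn}}\label{SeNN}

Lemma \ref{cross} shows that the walk returns about $e^{4r_j^\beta}$ times to a center of level $j$. To prove recurrence, we need a route from such a center to the origin whose probability is much larger than $e^{-4r_j^\beta}$. Ellipticity alone gives only $e^{-Cr_j}$. We use instead the outward tubes of a bounded number of levels.

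Fix an integer $g$ with $\theta^g<\min(\beta,1/2d)$. For $j>g$, consider the following conditions.
\begin{enumerate}
\item[(a)] For $j-g\le i\le j$, the event $I_i(o)$ occurs, and the corresponding center $y_i$ has $g_{y_i,i}$ equal to the identity. For $j<i\le j+g$, the set $\Xi_i\cap B(o,2r_i)$ is empty.
\item[(b)] No arrow of a level greater than $j+g$ lies in $B(o,2r_j)$.
\item[(c)] Whenever $j-g\le i,k\le j$, $y\in\Xi_i\cap B(o,r_i)$, $w\in\Xi_k\cap B(o,2r_{k+1})$ and $(y,i)\ne(w,k)$, every coordinate of $y-w$ exceeds $20t_j$ in absolute value.
\item[(d)] The event $\cE_j$ occurs.
\end{enumerate}

\begin{lemma}\label{io}
Almost surely, (a)--(d) hold for infinitely many $j$.
\end{lemma}

\begin{proof}
Condition (a) has probability at least $c$ by \eqref{iso}. It involves only the levels $j-g,\dots,j+g$, so it holds infinitely often by independence. We check that the other conditions fail with summable probabilities. For (d) this is Proposition \ref{multi}. By \eqref{density}, (b) fails with probability at most
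\[
(5r_j)^d\sum_{i>j+g}r_i^{-1}\le Cr_j^{-d}.
\]
For given $i,k$, the expected number of pairs that violate (c) is at most
\[
C\,t_j\,r_{k+1}^{d-1}\,r_k^{-d}=C\,t_j\,r_{k+1}^{d-1-\theta d}.
\]
This is at most $Cr_j^{-c}$ by \eqref{theta}.
\end{proof}

Fix a large $j$ for which (a)--(d) hold. By (a) and (b), $\omega=\omega^j$ on $B(o,2r_j)$. For $j-g<i\le j$, the center $y_{i-1}$ is a target of $y_i$. The next lemma says that the outward tubes leading to it are intact, except near their entrances.

\begin{lemma}\label{free}
Let $j-g<i\le j$, $1\le k\le d$ and $S=S_k(y_i,y_{i-1})$. The environment $\omega$ has all the arrows of $\cT(S)$ at the sites $x$ with $|(x-y_i)_k|\ge5t_j$.
\end{lemma}

\begin{proof}
Consider first the other tubes of level $i$. The inward tube of $y_i$ and the tubes of other centers do not meet $\cT(S)$. An outward segment of $y_i$ with index smaller than $k$ lies in the hyperplane $(x-y_i)_k=3t_i$, so its tube lies in $|(x-y_i)_k|\le4t_i$. A different outward segment with index $k$ is either at distance at least $6t_i$ from $S$, or lies on the same line and on the other side of $(x-y_i)_k=0$. Segments with a larger index have lower priority. So the arrows in question are present in $\omega^i$.

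Now suppose that a tube of level $h$, $i<h\le j$, meets $\cT(S)$. By (a) it belongs to $y_h$. Since $\cT(S)\subset B(y_h,r_h/6)$, the meeting point is within distance $t_h$ of an axis-parallel segment $S'$ associated with some source or target $w$ of $y_h$. Let $l$ be the direction of $S'$.

Take any $m\notin\{k,l\}$. The $m$-th coordinate is constant on both segments, and the two values differ by at most $2t_j$. On $S'$ it is within $6t_j$ of the $m$-th coordinate of $y_h$ or of $w$. On $S$ it is within $3t_j$ of that of $y_{i-1}$ if $m<k$, and of that of $y_i$ if $m>k$. By (c), the two centers involved must be the same point at the same level. The levels of $y_h$ and $w$ are $h$ and $h-1$. Therefore $h=i+1$, $w=y_i$ and $m>k$.

Thus $w$ is a target and $S'=S_l(y_{i+1},y_i)$. Since the $m$-th coordinate of $S'$ comes from $w$, \eqref{seg} gives $m<l$. We have shown that $k<m<l$ for every $m\notin\{k,l\}$. As $d\ge3$, this forces $k=1$ and $l=d$. But then $|(x-y_i)_1|\le3t_h$ on $S'$, so the tube of $S'$ lies in $|(x-y_i)_k|\le4t_j$.
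\end{proof}

\begin{proof}[Proof of Theorem \ref{nn}]
Part (i) and $p$-locality were checked in Section \ref{SeNNdef}. Let $j$ be as above. We describe a route from $y_j$ to $o$.

For $i=j,j-1,\dots,j-g+1$, and for each $i$ for $k=1,\dots,d$, the walk does the following. It first follows a prescribed geodesic to the point of $S_k(y_i,y_{i-1})$ with $|(x-y_i)_k|=8t_j$. It then moves inside the tube of this segment until its $k$-th coordinate equals that of $y_{i-1}$.

By Lemma \ref{free}, Lemma \ref{tube} applies to the second stage. Indeed, $|(x-y_i)_k|\ge6t_j$ on the set $D$ of that lemma, and the walk must pass the required coordinate before it reaches the end of the segment. So the second stage succeeds within $r_j^2$ steps with probability at least $c_0$. By \eqref{seg}, it ends within distance $Ct_j$ of the starting point in the next segment, and for $k=d$ within distance $Ct_j$ of $y_{i-1}$. Hence each prescribed geodesic has length at most $Ct_j$. Finally the walk follows a geodesic to $o$, of length at most $r_{j-g}+Ct_j$.

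The whole route takes at most $Cr_j^2$ steps and has probability at least $c_0^{dg}\kappa^{Ct_j+r_{j-g}}$. Since $r_{j-g}=r_j^{\theta^g}$ and $\theta^g<\beta$, for large $j$ there is an $n$ with
\[
P^{y_j}_\omega\{X_n=o\}\ge\exp(-r_j^\beta).
\]
On the other hand, $\omega=\omega^j$ on $B(y_j,r_j)$, and $y_j$ is the only point of $\Pi_j$ in this ball. By Lemma \ref{cross}, the walk from $y_j$ returns to $y_j$ with probability at least $1-\delta_j$. Therefore
\[
G(o,o)\ge G(y_j,o)\ge G(y_j,y_j)\,P^{y_j}_\omega\{X_n=o\}\ge\exp(3r_j^\beta).
\]
By Lemma \ref{io}, this holds for arbitrarily large $j$. So $G(o,o)=\infty$, which is (ii).

For the same $j$, let $n_j=\lceil\exp(r_j^\beta)\rceil$. Apply Lemma \ref{cross} at time $0$ and after each visit to $y_j$. The walk from $o$ leaves $B(y_j,r_j/2)\subset B(o,r_j)$ by time $n_j$ with probability at most $(n_j+1)\delta_j$. These bounds are summable and $r_j\le(\log n_j)^{1/\beta}$, which proves (iii).
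\end{proof}

\section{Recurrence of the hopping model and proof of Theorem \ref{hop}}\label{SeHop}

\begin{proof}[Proof of Theorem \ref{hop}(ii)]
The events $I_j(o)$ are independent, so by \eqref{iso} infinitely many of them occur. Almost surely, for all large $j$, the event $\cE_j$ occurs and $B(o,4r_j)$ contains no point of $\bigcup_{i>j}\Xi_i$. Fix a $j$ with these three properties, and let $y$ be the center given by $I_j(o)$.

Jumps of levels greater than $j$ start in $\bigcup_{i\ge j}\Xi_i$, and $y$ is the only such point in $B(o,4r_j)$. So Lemma \ref{cross} shows that the full chain, started anywhere in $B(y,r_j/4)$, hits $y$ with probability at least $1-\delta_j$. All jumps from $y$ of levels at most $j$ land in this ball. By \eqref{high},
\[
\lambda:=\sum_xc(y,x)\,P^x_\omega\{\text{the walk never hits }y\}
\le\Lambda\delta_j+e^{-\frac32r_j^\beta}\le2e^{-\frac32r_j^\beta}.
\]
The expected total time that the chain started at $y$ spends at $y$ is $1/\lambda$. During that time it jumps to $o$ at rate at least $b_j$. Hence
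\[
G(o,o)\ge G(y,o)\ge b_j/\lambda\ge\tfrac12\exp(\tfrac12r_j^\beta).
\]
Since $j$ can be taken arbitrarily large, $G(o,o)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hop}(iii)]
By Proposition \ref{multi} and the Borel--Cantelli lemma, almost surely all sites of $B(o,r_j^2)$ are $j$-good for all large $j$. Let $T_j=\exp(r_j^\beta)$, which is less than $2/a_{j+1}$. For a $j$-good site $x$,
\[
P^x_j\{\tau(x,L_j)\le T_j\}\le1/4,
\]
and at time $\tau(x,L_j)$ the chain is within distance $2L_j$ of $x$. Applying this $j$ times gives
\[
P^o_j\{\tau(o,2jL_j)\le T_j\}\le4^{-j}.
\]
By \eqref{high}, the full chain makes a jump of level greater than $j$ by time $T_j$ with probability at most $\exp(-r_j^\beta/2)$. Both bounds are summable. So almost surely, for all large $j$, the full chain stays in $B(o,r_j^{1+2\eta})$ up to time $T_j$.

If $T_{j-1}\le s\le T_j$, then $\log s\ge r_j^{\theta\beta}$, and \eqref{alpha} gives $r_j^{1+2\eta}\le(\log s)^{1/\alpha}$. This proves the bound in continuous time. The total rate out of every site is at least $2$, so almost surely the $n$-th jump occurs before time $n$ for all large $n$. The bound for the jump chain follows.
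\end{proof}

\section{Concluding remark}

In the hopping model, the rows of $\omega$ fail to be independent for one reason only: the centers of level $j-1$ in a ball of radius $r_j$ all point to the same center of level $j$. For $j\ge2$ there are about $r_j^{(1-\theta)d}$ of them, an arbitrarily small power of $r_j$. This also indicates why the construction stops at the exponent $d$. If $ER^d<\infty$, then for large $r$ a ball of radius $r$ is unlikely to contain even one row that depends on marks at distance $r$. We do not know whether a uniformly elliptic environment in $d\ge3$ with such a coding can be recurrent. This question includes Kalikow's. Nor do we know whether the exponent $d-1$ in Theorem \ref{nn} can be raised to $d$.

\end{document}
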